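\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Finite time blow-up and sharp lifespan in the endpoint Besov space for incompressible fluids with odd viscosity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
Fanelli and Vasseur proved that the equations of planar non-homogeneous incompressible fluids with odd viscosity are locally well-posed for finite energy velocities in $B^s_{\infty,r}$, when $s>1$ or $s=r=1$. We show that, for $s=r=1$, their solutions can blow up in finite time, with no force, no boundary and an arbitrarily small density variation. More precisely, the shortest lifespan among perturbations of size $\eps$ of the Lamb dipole is comparable to $\log(1/\eps)$. We also extend ``asymptotically global'' existence to the whole well-posedness range, and for every $s>1$ we replace the fourfold logarithm in the known lower bound for the lifespan by $\log\log(1/\eps)$.

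\medskip\noindent
\textbf{2020 Mathematics Subject Classification:} 35Q35 (primary); 35B44, 76B03, 76W05 (secondary).

\noindent
\textbf{Keywords:} odd viscosity; variable density; Els\"asser formulation; endpoint Besov spaces; blow-up; lifespan.\par}

\section{Introduction}

When the microscopic dynamics of a fluid is not invariant under reflections or time reversal, its viscous stress may contain a part which does no work. This part is called \emph{odd viscosity}, and in two dimensions it is compatible with isotropy \cite{Avron}. It has no smoothing effect on the velocity, so one may ask whether strong solutions exist for all time. We give a negative answer in the largest class of the known well-posedness theory.

\subsection{The system of equations}

The density $\rho>0$, the velocity $u$ and the pressure $\Pi$ are defined on $\R^2$ and satisfy
\begin{equation}\label{eq:odd}
\left\{\begin{aligned}
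&\p_t\rho+\dv(\rho u)=0\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla\Pi+\nu_0\dv\big(\rho(\nabla u^\perp+\nabla^\perp u)\big)=0\\
&\dv u=0 .
\end{aligned}\right.
\end{equation}
Here $\nu_0\neq0$ is fixed, $u^\perp=(-u_2,u_1)$ and $\nabla^\perp=(-\p_2,\p_1)$. The $i$-th component of the odd viscosity term is $\nu_0\sum_j\p_j\big(\rho(\p_ju_i^\perp+\p_j^\perp u_i)\big)$. For constant $\rho$ this term is a gradient, and \eqref{eq:odd} reduces to the Euler equations. These are globally well-posed, even at the endpoint regularity considered below, by Vishik's transport estimate \cite{Vis}.

\subsection{Previous results}

Local well-posedness in $H^s$, $s>2$, is due to Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS}, for a reduced stress tensor. Fanelli and Vasseur \cite{FV} treated the full system and found an Els\"asser formulation for it. They obtained local well-posedness in $B^s_{\infty,r}$ when
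\begin{equation}\label{eq:range}
s>1\ \text{ and }\ r\in[1,+\infty],\qquad\text{or}\qquad s=r=1 .
\end{equation}
For data with one more derivative and density variation of size $\eps$, they bounded the lifespan from below by a multiple of $\log\log\log\log(1/\eps)$. Pageard \cite{Pag} extended the Sobolev theory to general density-dependent coefficients. Lifespan bounds by iterated logarithms are known for several related systems \cite{DF,CF,BLMN,Pan,LXY}.

We know of no earlier blow-up result for \eqref{eq:odd}. For its closest relative, the planar ideal MHD system, blow-up is listed as an open problem in \cite{Pan}. For the non-homogeneous Euler equations ($\nu_0=0$), blow-up with an external force was proved in \cite{CLM}.

\subsection{Contents of the paper}

Our main result, Theorem \ref{th:blow}, is that solutions of \eqref{eq:odd} with $s=r=1$ may blow up. Theorem \ref{th:life} improves the lower bound of \cite{FV} for the lifespan, and shows that the blow-up time in Theorem \ref{th:blow} has the optimal order.

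The mechanism is as follows. We follow a particle on a symmetry axis, at which the deformation matrix is $\diag(e^{d/2},e^{-d/2})$. Suppose that $d(t)$ climbs to a large height $D$ and then comes down. Near the top, a tiny small-scale perturbation of the density creates vorticity, with a gain of order $e^D$. This vorticity survives the descent, and it allows us to steer $d$ afterwards at a cost exponentially small in $D$. We drive $d$ down to $-5D/4$ and up again, and then repeat with the two axes exchanged. All these excursions fit in one bounded time interval, and their costs are summable.

Several ingredients come from earlier work. Building a singularity from infinitely many layers, each of which sees the previous ones as a linear flow, is the idea of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}; see \cite{ABC,Zh} and the references therein for the recent smooth constructions for the three-dimensional Euler equations. The accumulation of strain over many weak scales goes back to \cite{BC} and is central in \cite{BL,Elg}. Plane waves on a linear flow are classical \cite{CC}. The stagnation points of the Lamb dipole were used to create small scales in \cite{CJ}. Our lower bounds combine Vishik's estimate, used as in \cite{DF,CF,FV}, with frequency envelopes in the sense of \cite{Tao}.

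Two questions are left open. We do not obtain blow-up for $s>1$, because our scales are chosen with no quantitative control. We also do not know whether the double logarithm is optimal for general flows. This is related to double exponential growth for finite energy Euler flows in the plane, which is itself open \cite{CZ}.

Section \ref{s:main} contains the statements and Section \ref{s:apriori} the \textsl{a priori} estimates. In Section \ref{s:layers} we study small-scale perturbations of the density, and in Section \ref{s:cascade} we use them to pass from one excursion to the next. The proofs are completed in Section \ref{s:proofs}. The appendix lists the known estimates that we use.

\subsection*{Notation}
We write $\Delta_j$ ($j\ge-1$) and $S_N$ for the radial Littlewood-Paley operators \cite{BCD}, and abbreviate $B^s:=B^s_{\infty,1}(\R^2)$. We set $\curl f=\p_1f_2-\p_2f_1$ and $H^\infty=\bigcap_mH^m$. A dot denotes a time derivative.

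\section{Reformulation and statement of the results}\label{s:main}

\subsection{Els\"asser variables and reflection symmetry}

Set
\[
a=\nu_0\log\rho,\qquad b=\nabla^\perp a,\qquad v=u-b,\qquad z^\pm=v\pm b,\qquad \Pi^0=\Pi-\nu_0\rho\curl u .
\]
Thus $z^+=u$, and $z^-$ is the effective velocity of \cite{FV}. As shown there, \eqref{eq:odd} becomes
\begin{equation}\label{eq:els}
\p_ta+v\cdot\nabla a=0,\qquad \p_tz^\pm+z^\mp\cdot\nabla z^\pm+\rho^{-1}\nabla\Pi^0=0,\qquad \dv z^\pm=0 .
\end{equation}
Since $b\cdot\nabla a=0$, the density is also transported by $z^+$ and by $z^-$. The difference of the two momentum equations follows from the equation for $a$. Their mean is
\[
\p_tv+v\cdot\nabla v-b\cdot\nabla b+\rho^{-1}\nabla\Pi^0=0 .
\]
This equation is even in $b$, so the system for $(a,v)$ is invariant under reflections. We call $(a,v)$ \emph{symmetric} if $a$ and $v_1$ are even in $x_2$ and $v_2$ is odd in $x_2$. By uniqueness, symmetry is preserved in time.

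\subsection{Blow-up and lifespan in the endpoint space}

We first recall the local theory.

\begin{thm}[{\cite[Theorems 3.1 and 3.2]{FV}}]\label{th:FV}
Assume \eqref{eq:range}. Let $\rho_0\in B^{s+1}_{\infty,r}$ satisfy $0<\rho_*\le\rho_0\le\rho^*$, and let $u_0\in L^2\cap B^s_{\infty,r}$ be divergence-free. Then \eqref{eq:odd} has a unique maximal solution on an interval $[0,T^*[$ such that $\rho$ is continuous with values in $B^{s+1}_{\infty,r}$, and $u,\nabla\Pi^0$ are continuous with values in $L^2\cap B^s_{\infty,r}$ (weakly if $r=+\infty$). It solves \eqref{eq:els}, conserves $\int\rho|u|^2$ and satisfies $\rho_*\le\rho\le\rho^*$. If $T^*<+\infty$, then
\begin{equation}\label{eq:crit}
\int_0^{T^*}\Big(\|\nabla u\|_{L^\infty}^{5/2}+\|\nabla^2\rho\|_{L^\infty}^{5/2}\Big)\,dt=+\infty .
\end{equation}
\end{thm}

In particular, $T^*$ does not depend on the space in which it is measured.

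Let $\kappa_0$ be the first positive zero of the Bessel function $J_1$, and fix any $A>0$. The \emph{Lamb dipole} \cite[\S165]{Lamb} is the divergence-free field $U\in L^2$ with vorticity
\[
\omega_L=A\,J_1(\kappa_0|x|)\,\frac{x_2}{|x|}\,\mathbf 1_{|x|<1}.
\]
For a suitable speed $c_0$, the field $U(x-c_0te_1)$ solves the Euler equations, and $U-c_0e_1=-\kappa_0^{-2}\nabla^\perp\omega_L$ in the unit disc. As $\omega_L$ is Lipschitz, $U\in H^1\cap B^s$ for all $s<2$.

\begin{thm}\label{th:blow}
There is $C>0$ such that, for every small $\eps>0$, one can find $\rho_0$ and a divergence-free $u_0$ with
\[
\|\rho_0-1\|_{H^1\cap B^2_{\infty,1}}+\|u_0-U\|_{L^2\cap B^1_{\infty,1}}\le\eps
\qquad\text{and}\qquad T^*\le C\log(1/\eps).
\]
In particular, the corresponding solution blows up in finite time and \eqref{eq:crit} holds.
\end{thm}

Since $A$ is arbitrary, blow-up also occurs for data arbitrarily close to the rest state $(1,0)$.

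Now fix $0<\rho_*<1<\rho^*$. Given a divergence-free $\bar u_0\in L^2\cap B^1$, let $\mc T(\bar u_0,\eps)$ be the infimum of $T^*$ over all data such that
\begin{equation}\label{eq:ball}
\rho_*\le\rho_0\le\rho^*,\qquad \|\nabla\rho_0\|_{B^1}+\|u_0-\bar u_0\|_{L^2\cap B^1}\le\eps .
\end{equation}

\begin{thm}\label{th:life}
\begin{enumerate}
\item[(i)] For every such $\bar u_0$, one has $\mc T(\bar u_0,\eps)\to+\infty$ as $\eps\to0$.
\item[(ii)] If $\bar u_0\in B^s_{\infty,r}$ with $s>1$, then $\mc T(\bar u_0,\eps)\ge c\log\log(1/\eps)$ for $\eps\le\eps_0$. The constants $c,\eps_0>0$ depend only on $s,\nu_0,\rho_*,\rho^*$ and $\|\bar u_0\|_{L^2\cap B^s_{\infty,r}}$.
\item[(iii)] There are $c,C>0$ such that $c\log(1/\eps)\le\mc T(U,\eps)\le C\log(1/\eps)$ for small $\eps$.
\end{enumerate}
\end{thm}

For comparison, the fourfold logarithmic bound of \cite{FV} requires $u_0$ bounded in $B^2$ and $\rho_0$ bounded in $B^3$.

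\section{\textsl{A priori} estimates}\label{s:apriori}

In this section we consider solutions with $s=r=1$ and fix $\sigma\in\,]0,1[$. Constants depend only on $\sigma,\nu_0,\rho_*,\rho^*$ and a bound for $\|u_0\|_{L^2}$.

\subsection{Propagation of high frequency tails}

The vorticities $\omega^\pm=\curl z^\pm$ solve
\begin{equation}\label{eq:vort}
\p_t\omega^\pm+z^\mp\cdot\nabla\omega^\pm=-\mc L(z^\mp,z^\pm)-\nabla^\perp(1/\rho)\cdot\nabla\Pi^0,
\end{equation}
where $\mc L(f,g)=\p_1f\cdot\nabla g_2-\p_2f\cdot\nabla g_1$. Note that $\mc L(f,f)=0$ if $\dv f=0$. We define
\begin{gather*}
E=1+\|z^+\|_{B^1}+\|z^-\|_{B^1},\qquad I(t)=\int_0^tE,\qquad K(t)=C_1e^{C_1I(t)}\sup_{[0,t]}E^4,\\
\mc N_N(t)=2^{-N\sigma}+\sum_\pm\sum_{j\ge-1}2^{\sigma\min(j-N,0)}\|\Delta_j\omega^\pm(t)\|_{L^\infty}.
\end{gather*}
The bounds on the energy and on $\rho$ give $\|\Delta_{-1}z^\pm\|_{L^\infty}\le C$. Hence
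\begin{equation}\label{eq:split}
2^{-N\sigma}\|S_Nz^\pm\|_{B^{1+\sigma}}+\|z^\pm-S_Nz^\pm\|_{B^1}\le C\mc N_N .
\end{equation}

\begin{lemma}\label{l:tail}
If $C_1$ is large enough, then $\mc N_N(t)\le K(t)\,\mc N_N(0)$ for all $N\ge1$ and $t<T^*$.
\end{lemma}

\begin{proof}
Let $\mc R_j(f,g)=[f\cdot\nabla,\Delta_j]\curl g-\Delta_j\mc L(f,g)$. With $f=z^\mp$ and $g=z^\pm$, we have
\[
(\p_t+f\cdot\nabla)\Delta_j\omega^\pm=\mc R_j(f,g)-\Delta_j\big(\nabla^\perp(1/\rho)\cdot\nabla\Pi^0\big).
\]
Write
\[
\mc R_j(f,g)=\mc R_j(S_Nf,S_Ng)+\mc R_j(f-S_Nf,g)+\mc R_j(S_Nf,g-S_Ng).
\]
Apply (A1) from the appendix with $\sigma'=\sigma$ to the first term, and with $\sigma'=0$ to the other two. By \eqref{eq:split},
\[
\sum_j2^{\sigma\min(j-N,0)}\|\mc R_j(f,g)\|_{L^\infty}\le CE\mc N_N .
\]
By (A2) and (A3), the pressure term is bounded by $CE^4$ in $B^1\subset B^\sigma$. Therefore
\[
\mc N_N(t)\le\mc N_N(0)+C\int_0^t\big(E\mc N_N+2^{-N\sigma}E^4\big).
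\]
Since $2^{-N\sigma}\le\mc N_N(0)$ and $t\le I(t)$, Gr\"onwall's lemma gives the result.
\end{proof}

\subsection{Continuous dependence}

\begin{lemma}\label{l:cont}
Assume that $a_0^n\to a_0$ in $H^1\cap B^2$ and $v_0^n\to v_0$ in $L^2\cap B^1$, and that the solution with datum $(a_0,v_0)$ exists on $[0,T]$. Then, for large $n$, so does the solution with datum $(a_0^n,v_0^n)$, and $z^{n,\pm}\to z^\pm$ in $C([0,T];B^1)$.
\end{lemma}

\begin{proof}
As long as $t\le T$ and $E^n\le1+\sup_{[0,T]}E$, Bernstein's inequality, \eqref{eq:split} and Lemma \ref{l:tail} give
\[
\|z^{n,\pm}-z^\pm\|_{B^1}\le C4^N\|z^{n,\pm}-z^\pm\|_{L^2}+C'\big(\mc N^n_N(0)+\mc N_N(0)\big),
\]
with $C'$ independent of $n$ and $N$. The last term tends to $0$ as $N\to\infty$, uniformly in $n$, because the initial vorticities converge in $B^0$. For fixed $N$, the first term tends to $0$ as $n\to\infty$, by (A5). A continuity argument and \eqref{eq:crit} conclude the proof.
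\end{proof}

\section{Small-scale perturbations of the density}\label{s:layers}

Fix a symmetric divergence-free field $v_0\in H^\infty$ and a point $x_*$ on the axis $\{x_2=0\}$. Only $a_0$ will be modified.

\begin{defi}
A \emph{state} on $[0,T]$ is a function $a_0\in H^\infty$, even in $x_2$, such that the solution with datum $(a_0,v_0)$ exists on $[0,T]$, and
\[
\nabla a_0(x_*)=0,\qquad\nabla^2a_0(x_*)=\diag(\beta,0)\quad\text{for some }\beta\in\R .
\]
The state is \emph{flat} if $\beta=0$. Its \emph{size} is
\[
\sup_{[0,T]}\big(\|a\|_{W^{1,\infty}}+\|\nabla z^+\|_{L^\infty}+\|\nabla z^-\|_{L^\infty}+\|\nabla\Pi^0\|_{L^\infty}\big).
\]
The \emph{cost} of replacing $a_0$ by $\wt a_0$ is $\|\wt a_0-a_0\|_{H^1\cap B^2}$.
\end{defi}

By (A6), the solution stays in $H^\infty$. Let $X(t)$ be the trajectory of $v$ starting at $x_*$. By symmetry, it stays on the axis and $\nabla v(t,X(t))$ is diagonal. We define the \emph{path} $d\in C^1([0,T])$ of the state by
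\[
\nabla v(t,X(t))=\tfrac12\dot d(t)\diag(1,-1),\qquad d(0)=0 .
\]
More generally, a path is any $C^1$ function vanishing at $t=0$. Since $a$ is transported by $v$,
\[
\nabla a(t,X(t))=0,\qquad\nabla^2a(t,X(t))=\diag(\beta e^{-d(t)},0).
\]

\subsection{The linearised problem}

In the variable $y=x-X(t)$, the leading parts of $v-\dot X$ and $a-a_0(x_*)$ are $\bar v=\frac12\dot d\,(y_1,-y_2)$ and $\bar a=\frac12\beta e^{-d}y_1^2$. Put $\bar Z^\pm=\bar v\pm\nabla^\perp\bar a$. We look for solutions $\zeta^\pm=v'\pm\nabla^\perp a'$, with $v'=\nabla^\perp\psi'$, of
\begin{equation}\label{eq:lin}
\p_t\zeta^\pm+\bar Z^\mp\cdot\nabla\zeta^\pm+\zeta^\mp\cdot\nabla\bar Z^\pm+\nabla\pi'=0 .
\end{equation}
Use the coordinates $Y=(e^{-d/2}y_1,e^{d/2}y_2)$, in which the Laplacian is $\Lambda=e^{-d}\p_{Y_1}^2+e^d\p_{Y_2}^2$ and $\nabla^\perp\bar a\cdot\nabla=\beta Y_1\p_{Y_2}$. The functions $\curl\bar Z^\pm$ are constant in space. So the difference of the two equations \eqref{eq:lin}, and the curl of their sum, follow respectively from
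\begin{equation}\label{eq:lin2}
\p_ta'=\beta Y_1\p_{Y_2}\psi',\qquad\p_t(\Lambda\psi')=\beta Y_1\p_{Y_2}\Lambda a' .
\end{equation}

A \emph{profile} is a smooth function $\alpha_0$, supported in a compact subset of $]0,1]$, with $\int_0^\infty\alpha_0\,d\xi=0$. We set $m(\alpha_0)=\int_0^\infty\xi^2\alpha_0\,d\xi$ and extend $\alpha_0$ as an even function. Let $p(t,\xi)=e^{-d(t)}\xi^2+e^{d(t)}$, and solve on $[0,T]\times\R$
\begin{equation}\label{eq:1d}
\p_tw=\beta\,\p_\xi(p\alpha),\qquad\p_t\alpha=\beta\,\p_\xi(w/p),\qquad(w,\alpha)_{|t=0}=(0,\alpha_0).
\end{equation}
The unknowns $\alpha\pm w/p$ satisfy transport equations with speeds $\mp\beta$, coupled by terms of order zero. Hence the solution is smooth in $\xi$ and its support spreads at speed at most $|\beta|$. Moreover $\alpha$ is even and $w$ is odd.

Fix a real even Schwartz function $\Phi$ on $\R$, with $\widehat\Phi$ supported in $\{1\le|k|\le2\}$ and $\Phi''(0)=1/2$. Define
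\[
a'=\int_\R\alpha\,\Phi(\xi Y_1+Y_2)\,d\xi,\qquad\psi'=-\int_\R\frac wp\,\Phi(\xi Y_1+Y_2)\,d\xi .
\]
On functions of $\xi Y_1+Y_2$, the operator $Y_1\p_{Y_2}$ acts as $\p_\xi$, and $\Lambda\Phi=p\,\Phi''$. An integration by parts then shows that \eqref{eq:1d} implies \eqref{eq:lin2}.

The Fourier transform of $a'$ in $Y$ is a multiple of $\alpha(t,k_1/k_2)\widehat\Phi(k_2)/|k_2|$, and similarly for $\psi'$. These transforms are smooth and compactly supported away from the origin. So \eqref{eq:lin} holds with $\zeta^\pm$ and $\pi'$ in the Schwartz class. Their seminorms are bounded in terms of $\alpha_0$, $T$ and bounds for $|\beta|$ and $\|\dot d\|_{L^\infty}$.

At $t=0$ we have $v'=0$, while $a'$ is even in each variable and $\nabla^2a'(0,0)=\diag(m(\alpha_0),0)$. Finally, as $p=2\xi\cosh(d-\log\xi)$ for $\xi>0$,
\begin{equation}\label{eq:resp}
R(t):=2\,\p_1v_1'(t,0)=\int_\R\frac{\xi w}{p}\,d\xi=\int_0^\infty\frac{w(t,\xi)}{\cosh(d(t)-\log\xi)}\,d\xi .
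\end{equation}
We call $R=R[d,\beta,\alpha_0]$ the \emph{response}.

\begin{rem}\label{r:mirror}
We may exchange $y_1$ and $y_2$ in this construction. The Hessians then have the form $\diag(0,\beta)$, the path $d$ is replaced by $-d$, and $a'(0,\cdot)$ is still even in $y_2$. Hence all the statements below about flat states also hold with $-d$ in place of $d$.
\end{rem}

\subsection{Return to the non-linear system}

Below, $C_0$ denotes an absolute constant.

\begin{lemma}\label{l:layer}
Consider a state on $[0,T]$ of size at most $L$, a profile $\alpha_0$, and $M\ge\sup_t\|\zeta^\pm\|_{H^4}$. There is $C=C(L,M,T,\nu_0)$ such that, for $0<\mu\le1/C$ and all sufficiently small $\lambda>0$,
\[
\wt a_0(x)=a_0(x)+\mu\lambda^2a'\big(0,(x-x_*)/\lambda\big)
\]
is a state on $[0,T]$ with
\[
\wt\beta=\beta+\mu\,m(\alpha_0),\qquad\big|\dot{\wt d}-\dot d-\mu R\big|\le C\mu^2 .
\]
Its size is at most $L+C_0M\mu+C\mu^2$, and the cost is at most $C_0\mu\|\alpha_0\|_{L^1}$.
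\end{lemma}

\begin{proof}
The constants in $O(\lambda)$ may depend on everything except $\lambda$, including high norms of the given solution. The constants $C$ depend only on $L,M,T,\nu_0$.

The value of $\wt\beta$ is clear. The perturbation has frequencies in $\{1\le\lambda|k|\le3\}$, its supremum is at most $C_0\mu\lambda^2\|\alpha_0\|_{L^1}$, and its $H^1$ norm is $O(\lambda^2)$. This gives the cost.

\paragraph*{Step 1: equations for the remainder.}
Let $x=X(t)+\lambda y$. We regard all functions as functions of $(t,y)$; the symbol $\nabla$ refers to $y$ and $\nabla_x$ to $x$. Set $Z^\pm=(z^\pm-\dot X)/\lambda$, and $\wt Z^\pm=(\wt z^\pm-\dot X)/\lambda$ for the new solution. We have $|\nabla Z^\pm|\le L$. All higher derivatives of $Z^\pm$ are $O(\lambda)$ in $L^\infty$, and $Z^\pm-\bar Z^\pm$ vanishes to second order at $y=0$. With $\rho_1=\rho_0(x_*)$, define $r^\pm$, $q$ and $g$ by
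\[
\wt Z^\pm=Z^\pm+\mu\zeta^\pm+r^\pm,\qquad\wt\Pi^0=\Pi^0+\lambda^2(\mu\rho_1\pi'+q),\qquad\wt a=a+\lambda g .
\]
Subtracting the two copies of \eqref{eq:els} and using \eqref{eq:lin}, we find
\begin{align}
&\p_tr^\pm+\wt Z^\mp\cdot\nabla r^\pm+\wt\rho^{-1}\nabla q=-F^\pm,\label{eq:rem}\\
&\p_tg+\tfrac12(\wt Z^++\wt Z^-)\cdot\nabla g=-\big(\mu v'+\tfrac12(r^++r^-)\big)\cdot\nabla_xa,\label{eq:g}
\end{align}
where
\begin{align*}
F^\pm={}&r^\mp\cdot\nabla(Z^\pm+\mu\zeta^\pm)+\mu^2\zeta^\mp\cdot\nabla\zeta^\pm+\lambda^{-1}(\wt\rho^{-1}-\rho^{-1})\nabla_x\Pi^0\\
&+\mu\Big[(Z^\mp-\bar Z^\mp)\cdot\nabla\zeta^\pm+\zeta^\mp\cdot\nabla(Z^\pm-\bar Z^\pm)+(\rho_1/\wt\rho-1)\nabla\pi'\Big].
\end{align*}

\paragraph*{Step 2: the source terms.}
Let $\mc E=\|r^+\|_{H^3}+\|r^-\|_{H^3}+\|g\|_{L^2}$, so that $\mc E(0)=O(\lambda)$. We work on an interval where the new solution exists and $\mc E\le1$. Since
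\[
\nabla^\perp g=\lambda\big(\mu\nabla^\perp a'+\tfrac12(r^+-r^-)\big),
\]
we have $\|\nabla g\|_{H^3}=O(\lambda)$. As $\wt\rho=\rho\,e^{\lambda g/\nu_0}$, the third term of $F^\pm$ is bounded in $H^3$ by $C\|g\|_{L^2}+O(\lambda)$. The bracket is $O(\lambda)$ in $H^3$, because $\zeta^\pm$ and $\pi'$ are Schwartz functions and $\rho=\rho_1$ at $y=0$. Thus
\[
\|F^\pm\|_{H^3}\le C(\mc E+\mu^2)+O(\lambda).
\]
Likewise, $\nabla_xa$ vanishes at $y=0$, so the right-hand side of \eqref{eq:g} is bounded in $L^2$ by $C\mc E+O(\lambda)$.

\paragraph*{Step 3: the pressure.}
The fields $r^\pm$ and $\wt Z^\pm$ are divergence-free, so \eqref{eq:rem} gives
\[
-\dv(\wt\rho^{-1}\nabla q)=\dv(F^++r^+\cdot\nabla\wt Z^-)=\dv F^++\sum_{i,j}\p_ir_j^+\,\p_j\wt Z_i^- .
\]
Note that $\nabla\wt Z^\pm$ is bounded by $C$ in $W^{2,\infty}+H^2$. The first equality bounds $\|\nabla q\|_{L^2}$ by $C(\|F^+\|_{L^2}+\mc E)$. The second bounds $\|\Delta q\|_{H^2}$ by $C(\|F^+\|_{H^3}+\mc E)+O(\lambda)\|\nabla q\|_{H^2}$. For small $\lambda$ we deduce
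\[
\|\nabla q\|_{H^3}\le C(\mc E+\mu^2)+O(\lambda).
\]

\paragraph*{Step 4: conclusion.}
The $H^3$ energy estimate for \eqref{eq:rem} and the $L^2$ estimate for \eqref{eq:g} now yield
\[
\dot{\mc E}\le C(\mc E+\mu^2)+O(\lambda).
\]
Hence $\mc E\le C\mu^2<1$ if $\mu$, and then $\lambda$, are small. By \eqref{eq:crit}, the new solution exists on $[0,T]$.

The bound on the size follows, because $\nabla_x(\wt z^\pm-z^\pm)=\mu\nabla\zeta^\pm+\nabla r^\pm$, while $a$, $\nabla_xa$ and $\nabla_x\Pi^0$ change by $O(\lambda)$. The new trajectory is $X+\lambda y_*$, where $\dot y_*=\frac12(\wt Z^++\wt Z^-)(t,y_*)$ and $y_*(0)=0$. Therefore $|y_*|\le C\mu$, and
\[
\big|\nabla_x\wt v(t,X+\lambda y_*)-\nabla_xv(t,X)-\mu\nabla v'(t,0)\big|\le C\mu^2+O(\lambda).
\]
This is the claimed estimate for the path.
\end{proof}

We can remove the quadratic error, without increasing the cost, by spreading the perturbation over many scales.

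\begin{prop}\label{p:layers}
Consider a state on $[0,T]$ with parameters $(d,\beta)$, a profile $\alpha_0$, a function $R_*\in C([0,T])$ and $\delta>0$. Assume that
\[
\big|R[d_1,\beta_1,\alpha_0]-R_*\big|\le\delta
\]
for all $\beta_1$ between $\beta$ and $\beta+m(\alpha_0)$ and all paths $d_1$ with $\|\dot d_1-\dot d\|_{L^\infty}\le\|R_*\|_{L^\infty}+2\delta$. Then, at cost at most $C_0\|\alpha_0\|_{L^1}$, one obtains a state on $[0,T]$ with
\[
\wt\beta=\beta+m(\alpha_0),\qquad\big|\dot{\wt d}-\dot d-R_*\big|\le2\delta .
\]
\end{prop}

\begin{proof}
One value of $M$ works for all the pairs $(d_1,\beta_1)$ in the statement. Let $L_0$ be the size of the given state, and let $C$ be the constant of Lemma \ref{l:layer} for $L=L_0+C_0M+1$. Choose $n$ with $C/n\le\min(1,\delta)$. Apply the lemma $n$ times with $\mu=1/n$, choosing a new $\lambda$ each time. By induction, after $i\le n$ applications the size is at most $L_0+(C_0M+1)i/n$, the Hessian parameter is $\beta+\frac in m(\alpha_0)$, and the derivative of the path is within $2\delta i/n$ of $\dot d+\frac inR_*$.
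\end{proof}

\subsection{Estimate of the response}

For a path $d$, set $P(t)=\int_0^te^{-d}$ and $Q(t)=\int_0^te^{d}$.

\begin{lemma}\label{l:resp}
There are absolute constants $C$ and $l$ such that the following holds for large $D$. Let $d$ be a path on $[0,T]$ with
\begin{equation}\label{eq:pathbounds}
T\le D^2,\quad\int_0^T|\dot d|\le30D,\quad|d|\le1.31D,\quad d(t)-d(t')\le1.85D\ \text{ for }t'\le t .
\end{equation}
Let $j\le-2$ and $0\le\beta\le e^{j-0.95D}$. Let $\alpha_0(\xi)=G(\log\xi)$ be a profile, with $G$ supported in $[j-2,j+2]$. Then
\[
\big|R(t)-\beta Q(t)\,(G'*\sech)(d(t))\big|\le C\beta\|G\|_{C^l}\big(e^{2j}P(T)+D^4e^{-0.05D}Q(T)\big).
\]
\end{lemma}

\begin{proof}
Take $J=400$ and $l=2J+1$. Put $\gamma=D^4e^{-0.05D}$ and $\mc B=\beta\|G\|_{C^l}\big(e^{2j}P(T)+Q(T)\big)$. For $n\ge1$, define
\[
w_n=\beta\int_0^t\p_\xi(p\,\alpha_{n-1}),\qquad\alpha_n=\beta\int_0^t\p_\xi(w_n/p).
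\]
These functions vanish outside the support of $\alpha_0$. We use the norms
\[
|w|_k=\sup_t\sum_{i\le k}e^{(i+1)j}\|\p_\xi^iw\|_{L^\infty}.
\]
The contribution of $w_n$ to \eqref{eq:resp} is at most $C|w_n|_0$.

\paragraph*{Step 1: the first iterate.}
With $x=\log\xi$, we have
\[
w_1\,d\xi=\beta\big(Q(t)G'+P(t)(e^{2x}G)'\big)\,dx .
\]
The first term gives the main term of the statement. The second contributes at most $C\beta e^{2j}P(T)\|G\|_{C^1}$. We also have $|w_1|_{2J}\le C\mc B$.

\paragraph*{Step 2: the next iterates.}
On the support of $\alpha_0$, the function $p$ is comparable to $e^j\cosh(d-j)$, and $|\p_\xi^ip^{\pm1}|\le C_ie^{-ij}p^{\pm1}$. For $t'\le t$,
\[
\frac{\cosh(d(t)-j)}{\cosh(d(t')-j)}\le e^{d(t)-d(t')}+e^{j-d(t)}\le2e^{1.85D}.
\]
Now $\p_tw_{n+1}=\beta^2\p_\xi\big(p\int_0^t\p_\xi(w_n/p)\big)$ and $\beta^2e^{-2j}\le e^{-1.9D}$. It follows that
\[
|w_{n+1}|_k+|\p_tw_{n+1}|_k\le C_k\,\gamma\,|w_n|_{k+2}.
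\]
So $w_2,\dots,w_J$ contribute at most $C\mc B\gamma$, and $|\p_tw_{J+1}|_0\le C\mc B\gamma^J$.

\paragraph*{Step 3: the remainder.}
The functions $\wt w=w-\sum_{n=1}^Jw_n$ and $\wt\alpha=\alpha-\sum_{n=0}^J\alpha_n$ solve the equations in \eqref{eq:1d}, with zero data and the source $\p_tw_{J+1}$ in the first one. They are supported in $\{|\xi|\le Ce^j\}$. Let $\mc E^2=\int(\wt w^2/p+p\,\wt\alpha^2)\,d\xi$. Since $|\p_tp|\le|\dot d|\,p$ and $p\ge2|\xi|$,
\[
\dot{\mc E}\le\tfrac12|\dot d|\,\mc E+\|p^{-1/2}\p_tw_{J+1}\|_{L^2}\le\tfrac12|\dot d|\,\mc E+Ce^{-j}\mc B\gamma^J .
\]
By the Cauchy-Schwarz inequality, $\wt w$ contributes to \eqref{eq:resp} at most
\[
Ce^j\mc E\le CD^2e^{15D}\mc B\gamma^{400}\le C\mc B\gamma .\qedhere
\]
\end{proof}

\section{The cascade}\label{s:cascade}

The following property describes an excursion to height about $D$, followed by a regular descent below zero.

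\begin{defi}
A path $d$ on $[0,T]$ has property $(H_D)$ if there are times $0\le t_1<t_2<T$ and a number $0<S\le e^{\sqrt D}$ such that:
\begin{enumerate}
\item[(H1)] $T\le D^2$, $\int_0^T|\dot d|\le20D$ and $-0.82D\le d\le1.02D$;
\item[(H2)] $d\le0.9D$ on $[0,t_1]$, $d\ge-0.1D$ on $[t_1,t_2]$, and $\int_0^{t_2}e^d\ge e^{0.99D}$;
\item[(H3)] $d(t_2)=-0.1D$, $d(T)=-0.3D$, and $S\le-\dot d\le20S$ on $[t_2,T]$.
\end{enumerate}
\end{defi}

\begin{prop}\label{p:stage}
Let $D$ exceed a suitable absolute constant. Consider a flat state on $[0,T]$ whose path $d_0$ has property $(H_D)$. At cost at most $12e^{-D/40}$, one obtains a flat state on an interval $[0,T'']\subset[0,T]$ whose path $d$ is such that $-d$ has property $(H_{5D/4})$.
\end{prop}

The rest of this section proves Proposition \ref{p:stage}. The symbols $o(1)$ and $o(D)$ refer to $D\to\infty$ and are uniform with respect to the state.

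\subsection{One elementary step}

Let $t_2<T'\le T$. We call a path $d$ on $[0,T']$ \emph{admissible} if
\[
|\dot d-\dot d_0|\le D^{-2}\ \text{ on }[0,t_2],\qquad-1.3D\le d\le0.4D\ \text{ on }[t_2,T'],\qquad\int_{t_2}^{T'}|\dot d|\le4D .
\]
Then $|d-d_0|\le1$ on $[0,t_2]$. Any path whose derivative is within $D^{-2}$ of $\dot d$ satisfies \eqref{eq:pathbounds}. Indeed, its increase between two times $t'\le t$ is at most $1.84D+4$ if $t\le t_2$, and at most $1.7D+2$ otherwise.

Fix $G_0\in C_c^\infty(]-1,1[)$ with
\[
\int G_0\,dx=\frac1\pi,\qquad\int G_0\,e^x\,dx=\int G_0\,e^{3x}\,dx=0 .
\]
The kernel $\mc K=G_0*\sech$ has integral $1$ and satisfies $|\mc K(x)|\le Ce^{-|x|}$. Set $h=1/\lceil e^{D/10}\rceil$.

\begin{lemma}\label{l:step}
Consider a flat state on $[0,T']$ with admissible path $d$. Let $f$ be continuous and supported in $[-2D,-0.21D]$, with $|f|\le e^{2\sqrt D}$. At cost at most $he^{-D/40}$, one obtains a flat state on $[0,T']$ with
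\[
\Big|\dot{\wt d}(t)-\dot d(t)-h\,\mathbf 1_{t\ge t_2}\,(\mc K*f)(d(t))\Big|\le he^{-D/25}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be associated with $d$. Put $Q_*=Q(T')$ and $\theta(t)=Q(t)/Q_*$. By (H2), $Q_*\ge e^{0.98D}$.

\paragraph*{Step 1: decomposition of $f$.}
Let $F(x)=-\int_x^\infty f$. Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z$, be a smooth partition of unity, with $\chi$ supported in $[-1,1]$. For integers $-3D\le j\le-0.2D$, set
\[
G_j=G_0*(\chi_jF),\qquad\beta_j=e^{j-0.95D}.
\]
Then $G_j$ is supported in $[j-2,j+2]$ and $\|G_j\|_{C^l}\le e^{o(D)}$. By the moment conditions on $G_0$, the function $G_j(\log\xi)$ is a profile with $m=0$. The derivative of $\sum_j\chi_jF$ differs from $f$ only on $\{|x+3D|\le2\}$. Hence
\begin{equation}\label{eq:sum}
\Big|\sum_jG_j'*\sech-\mc K*f\Big|\le e^{-D}\qquad\text{on }[-1.31D,+\infty[\,.
\end{equation}

\paragraph*{Step 2: three modifications for each $j$.}
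Fix a profile $\alpha_\sharp$ supported in $[e^{-4},1]$, with $m(\alpha_\sharp)=1$. For each $j$ in turn, we apply Proposition \ref{p:layers} three times, with the following choices.
\[
\begin{array}{c|c|c|c}
\text{profile}&\text{effect on }\beta&R_*&\delta\\ \hline
\beta_j\alpha_\sharp&0\to\beta_j&0&e^{-D/2}\\[2pt]
h(\beta_jQ_*)^{-1}G_j(\log\xi)&\text{none}&h\,\theta\,(G_j'*\sech)\circ d&he^{-0.045D}\\[2pt]
-\beta_j\alpha_\sharp&\beta_j\to0&0&e^{-D/2}
\end{array}
\]
Let us check the hypothesis of that proposition. The sum of $\|R_*\|_{L^\infty}+2\delta$ over all these applications is at most $he^{o(D)}$. So every path to be considered is within $he^{o(D)}$ of $d$ in $C^1$, and satisfies \eqref{eq:pathbounds}.

For the first and third lines, Lemma \ref{l:resp}, used with the index $-2$, bounds the response by $C\beta_j^2D^2e^{1.31D}\le e^{-D/2}$.

For the second line, we use Lemma \ref{l:resp} with the index $j$. Its error term is at most
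\[
he^{o(D)}\big(e^{-0.4D+1.31D-0.98D}+e^{-0.05D}\big).
\]
Replacing the current path by $d$ in its main term adds an error $h^2e^{o(D)}$. The total is less than $he^{-0.045D}$, as required.

The final state is flat. Since $\|G_j(\log\xi)\|_{L^1(d\xi)}\le e^{j+o(D)}$, the total cost is at most
\[
e^{o(D)}\big(e^{-0.95D}+he^{0.95D-0.98D}\big)\le he^{-D/40}.
\]
By \eqref{eq:sum}, the function $\dot{\wt d}-\dot d$ is within $he^{-0.045D+o(D)}$ of $h\,\theta\,(\mc K*f)\circ d$.

\paragraph*{Step 3: replacing $\theta$ by $\mathbf 1_{t\ge t_2}$.}
On $[0,t_1]$, (H2) gives $\theta\le e^{-0.07D}$. On $[t_1,t_2]$ we have $d\ge-0.1D-1$, so $|(\mc K*f)(d)|\le e^{-0.1D}$. On $[t_2,T']$ we have $d\le0.4D$, so $1-\theta\le e^{-D/2}$. The lemma follows.
\end{proof}

\subsection{Construction of the next excursion}

\begin{proof}[Proof of Proposition \ref{p:stage}]
We apply Lemma \ref{l:step} at most $11/h$ times. This gives the bound on the cost, and it keeps $|\dot d-\dot d_0|\le D^{-2}$ on $[0,t_2]$.

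\paragraph*{Step 1: rescaling.}
Let $\eta=10^{-4}$ and $\tau=\eta D/S$. Let $t_3\in[t_2,T]$ be the time at which $d_0=-0.25D$, and set $T'=t_3+\tau$. By (H3), $T'<T$. To a path $d$ we associate
\[
y(s)=d(t_3+\tau s)/D,\qquad s\in[s_2,1],\qquad s_2=(t_2-t_3)/\tau\ge-0.15/\eta .
\]
The function $y_0$ associated with $d_0$ satisfies $y_0(0)=-0.25$ and $\eta\le-y_0'\le20\eta$. Throughout the construction, $|y(s_2)-y_0(s_2)|\le1/D$.

Let $\varphi$ be supported in $[-2,-0.21]$, with Lipschitz constant bounded by an absolute constant. Lemma \ref{l:step} applies to $f(x)=(S/\eta)\varphi(x/D)$. Since $\int\mc K=1$ and $\tau\le D^2$, it replaces an admissible $y$ by $\wt y$, where
\begin{equation}\label{eq:step}
\wt y\,'=y'+h\big(\varphi(y)+O(1/D)\big)\qquad\text{on }[s_2,1].
\end{equation}

\paragraph*{Step 2: a steep fall.}
Fix a smooth non-increasing function $g$, with $g=0$ for $s\le0$ and $g=-1$ for $s\ge\eta$. We claim that, after $n\le1/h$ steps, we can have
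\[
y'=y_0'+nh\,g'+O(nh/D).
\]
If this holds for some $n$, then $y'\le-\eta/2$ and $y=y_0+nh\,g+o(1)$, so the path is admissible. Define $\varphi=g'\circ y^{-1}$ on $y([0,\eta])$, and $\varphi=0$ elsewhere. This function is supported in $[-1.26,-0.24]$, and its Lipschitz constant is at most $2\|g''\|_{L^\infty}/\eta$. As $y$ is injective, $\varphi(y)=g'$ on all of $[s_2,1]$. So \eqref{eq:step} gives the claim for $n+1$.

After $1/h$ steps we reach a function $y^0$ with $y^0=y_0+g+o(1)$ in $C^1$. In particular, on $[\eta,1]$,
\begin{equation}\label{eq:floor}
-1.252-o(1)\le y^0\le-1.25+o(1),\qquad-0.003\le(y^0)'\le0 .
\end{equation}

\paragraph*{Step 3: the rise.}
Now fix a Lipschitz function $0\le\varphi\le1$, supported in $[-2,-0.3]$ and equal to $1$ on $[-1.5,-0.5]$. Apply \eqref{eq:step} repeatedly with this $\varphi$, obtaining $y^1,y^2,\dots$ Stop as soon as $y^n(1)\ge0.375$ or $nh=10$. With $\Sigma_n=h\sum_{i<n}\varphi(y^i)\in[0,nh]$, we have
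\begin{equation}\label{eq:rise}
(y^n)'=(y^0)'+\Sigma_n+o(1),\qquad y^n(s)=y^0(s)+\int_{s_2}^s\Sigma_n+o(1).
\end{equation}
In particular $y^n\ge y^0-o(1)$. So $y^n\ge-1.26$ everywhere, and $y^n>-0.3$ for $s\le0$, which gives $\Sigma_n=0$ for $s\le0$.

Up to and including the last step, we have $y^n(1)\le0.375+o(1)$. By \eqref{eq:floor} and \eqref{eq:rise}, it follows that
\[
y^n\le0\ \text{ on }[s_2,\eta],\qquad y^n\le0.39\ \text{ on }[\eta,1],\qquad\int_{s_2}^1|(y^n)'|\le1.152+1.627+o(1)\le3 .
\]
So all these paths are admissible.

Let $s\in[\eta,1]$. If $ih\le0.7/s$, then $-1.26\le y^i(s)\le-0.55+o(1)$, and hence $\varphi(y^i(s))=1$. Consequently
\begin{equation}\label{eq:push}
\Sigma_n(s)\ge\min(nh,\,0.7/s)\qquad\text{on }[\eta,1].
\end{equation}
Since $\int_\eta^1\min(10,0.7/s)\,ds>2.4$, the equality $nh=10$ would force $y^n(1)>1$. The process therefore stops because $y^n(1)\ge0.375$. At that moment $nh\ge1.6$, by \eqref{eq:floor} and \eqref{eq:rise}. Then \eqref{eq:push} shows that the final function $y=y^n$ satisfies
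\[
0.6\le y'\le12\qquad\text{on }[\eta,1].
\]

\paragraph*{Step 4: verification of $(H_{D'})$ for $-d$, with $D'=1.25D$.}
Let $t_2'$ and $T''$ be the times corresponding to the points of $[\eta,1]$ where $y=0.125$ and $y=0.375$. Take $t_1'=t_2$ and $S'=0.6D/\tau=6000S$. For large $D$, we have $S'\le e^{\sqrt{D'}}$. Condition (H3) holds by construction.

For (H1), the total variation is at most $20D+1+4D\le20D'$. Moreover,
\[
-0.82D'\le-1.02D-1\le-d\le1.26D\le1.02D' .
\]

For (H2), we have $-d\le0.82D+1\le0.9D'$ on $[0,t_1']$, and $-d\ge-0.125D=-0.1D'$ on $[t_1',t_2']$. Finally, $y\le-1.245$ on $[\eta,2\eta]$, by \eqref{eq:floor} and \eqref{eq:rise}. As $S\le e^{\sqrt D}$, this gives
\[
\int_0^{t_2'}e^{-d}\ge\eta\tau e^{1.245D}\ge e^{1.2375D}=e^{0.99D'}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Finite time blow-up}

\begin{proof}[Proof of Theorem \ref{th:blow}]
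Let $D=80\log(1/\eps)$.

\paragraph*{Step 1: the first excursion.}
In the frame moving with the dipole, a particle on the segment $]-1,1[\,\times\{0\}$ obeys
\[
\dot x_1=\phi(x_1),\qquad\phi(x_1)=A\kappa_0^{-2}J_1(\kappa_0x_1)/x_1 .
\]
The function $\phi$ is smooth, even, positive on $]-1,1[$ and decreasing on $[0,1]$. Its zeros at $\pm1$ are simple. Choose $x_*=(x_{*,1},0)$ with $-1<x_{*,1}<0$ and $\phi(x_{*,1})=e^{-D/2}\phi(0)$. Along the trajectory of $x_*$,
\[
\dot d=2\phi'(x_1(t)),\qquad d(t)=2\log\frac{\phi(x_1(t))}{\phi(x_{*,1})} .
\]
So $d$ increases to $D$ and then decreases to $-\infty$. Because the zeros of $\phi$ are simple, it reaches $-0.4D$ at a time $T_0\le CD$. Also $|\dot d|\le C$, and $-\dot d=2|\phi'(1)|+o(1)$ once $d\le-0.05D$.

Let $v_0=S_NU$, which is symmetric and belongs to $H^\infty$. For large $N$, we have $\|v_0-U\|_{L^2\cap B^1}\le\eps^2$. By Lemma \ref{l:cont}, the path of the flat state $a_0=0$ converges to the above function $d$ in $C^1([0,T_0])$ as $N\to\infty$. For large $N$, it therefore has property $(H_D)$ on a subinterval of $[0,T_0]$, with $t_1=0$ and $S=|\phi'(1)|$. We fix such an $N$.

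\paragraph*{Step 2: iteration.}
Let $D_n=(5/4)^nD$. Apply Proposition \ref{p:stage} and its mirror version (Remark \ref{r:mirror}) alternately. Starting from $a_0^0=0$, we obtain flat states $a_0^n$ on subintervals of $[0,T_0]$. Their paths $d_n$ are such that $(-1)^nd_n$ has property $(H_{D_n})$, and
\[
\|a_0^{n+1}-a_0^n\|_{H^1\cap B^2}\le12e^{-D_n/40}.
\]
Hence $a_0^n$ converges in $H^1\cap B^2$ to some $a_0$, whose norm is at most $24\eps^2$. Set
\[
\rho_0=e^{a_0/\nu_0},\qquad u_0=v_0+\nabla^\perp a_0 .
\]
For small $\eps$, this datum satisfies the smallness condition of the theorem.

\paragraph*{Step 3: end of the proof.}
Suppose that its lifespan exceeds $T_0$. By Lemma \ref{l:cont}, the gradients $\nabla v^n$ are then bounded on $[0,T_0]\times\R^2$, uniformly for large $n$. So the paths $d_n$ are uniformly bounded. This contradicts (H3), which gives $\sup|d_n|\ge0.3D_n\to\infty$. Thus $T^*\le T_0\le C\log(1/\eps)$.
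\end{proof}

\subsection{Lower bounds for the lifespan}

\begin{proof}[Proof of Theorem \ref{th:life}]
Consider a datum satisfying \eqref{eq:ball}. We use the notation of Section \ref{s:apriori}, with $C_1$ large. We take $\sigma=1/2$ in (i) and (iii), and $\sigma=\frac12\min(1,s-1)$ in (ii).

\paragraph*{Step 1: the density gradient stays small.}
Choose $N$ with $2^N\le\eps^{-1/4}<2^{N+1}$, and let $\delta=\mc N_N(0)+4^N\eps$. By \eqref{eq:ball} and (A2),
\[
\delta\le C\eps^{\sigma/4}+2\sum_j2^{\sigma\min(j-N,0)}\|\Delta_j\curl\bar u_0\|_{L^\infty}.
\]
The right-hand side tends to $0$ with $\eps$, by dominated convergence. In cases (ii) and (iii) it is at most $C\eps^{\sigma/4}$.

The mass equation gives $\|\nabla\rho(t)\|_{L^\infty}\le C\eps e^{CI(t)}$. By \eqref{eq:split} and Lemma \ref{l:tail},
\begin{equation}\label{eq:bsmall}
\|b\|_{B^1}\le C2^N\|b\|_{L^\infty}+C\mc N_N\le CK\delta .
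\end{equation}

\paragraph*{Step 2: proof of (i) and (ii).}
We have $\mc L(z^-,z^+)=-2\mc L(b,u)$. By (A1)--(A3), the right-hand side of the equation \eqref{eq:vort} for $\omega^+$ is thus bounded in $B^0$ by $CE^3\|b\|_{B^1}$. Vishik's estimate (A4), together with \eqref{eq:bsmall}, yields
\[
E\le C\big(1+\|\omega^+\|_{B^0}+\|b\|_{B^1}\big)\le C(1+K^2\delta)(1+I).
\]
As long as $K^2\delta\le1$, we deduce that $1+I\le e^{Ct}$ and $E\le Ce^{Ct}$, and hence $K\le\exp(Ce^{Ct})$. By continuity and \eqref{eq:crit}, we get $T^*\ge c\log\log(1/\delta)$ for small $\delta$. This proves (i) and (ii).

\paragraph*{Step 3: proof of (iii).}
The upper bound follows from Theorem \ref{th:blow}. For the lower bound, let $\bar u=U(x-c_0te_1)$ and let $\bar p$ be its pressure. Both $\nabla\bar u$ and $\bar p$ have finite and constant $L^2$ norms. The difference $\wt u=u-\bar u$ solves
\[
\rho(\p_t+z^-\cdot\nabla)\wt u+\nabla(\Pi^0-\rho\bar p)=-\rho(\wt u-2b)\cdot\nabla\bar u-\bar p\,\nabla\rho .
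\]
Since $\rho$ is transported by $z^-$, an energy estimate gives
\[
\frac{d}{dt}\|\sqrt\rho\,\wt u\|_{L^2}\le C\|\wt u\|_{L^2}+C\|\nabla\rho\|_{L^\infty}.
\]
Hence $\|\wt u\|_{L^2}\le CK\eps$. Using \eqref{eq:split} and \eqref{eq:bsmall}, we obtain
\[
E\le C\big(1+\|\bar u\|_{B^1}+4^N\|\wt u\|_{L^2}+\mc N_N+\|b\|_{B^1}\big)\le C(1+K\delta).
\]
As long as $K\delta\le1$, we therefore have $E\le C$ and $K\le Ce^{Ct}$. By continuity and \eqref{eq:crit}, we conclude that $T^*\ge c\log(1/\delta)\ge c'\log(1/\eps)$.
\end{proof}

\appendix
\section{Appendix -- Known estimates}

The constants below have the same dependence as in Section \ref{s:apriori}.

\begin{enumerate}
\item[(A1)] For divergence-free $f,g$ and $0\le\sigma'<1$,
\begin{multline*}
\sum_j2^{j\sigma'}\big\|[f\cdot\nabla,\Delta_j]\curl g\big\|_{L^\infty}+\|\mc L(f,g)\|_{B^{\sigma'}}\\
\le C\big(\|f\|_{B^1}\|g\|_{B^{1+\sigma'}}+\|f\|_{B^{1+\sigma'}}\|g\|_{B^1}\big).
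\end{multline*}
See \cite[Lemma 2.100]{BCD} and \cite[Lemma 5.6]{CF}, or \cite[Lemma A.7 and \S4.3.2]{FV}.

\item[(A2)] If $F$ is smooth and $f$ takes values in a fixed compact subinterval of its domain, then $\|\nabla F(f)\|_{B^1}\le C\|\nabla f\|_{B^1}$; see \cite[Proposition 3]{DF}.

\item[(A3)] The solutions of Theorem \ref{th:FV} satisfy $\|\nabla\Pi^0\|_{B^1}\le CE^3$; see \cite[\S4.3.1 and \S5.3, Step 1]{FV}.

\item[(A4)] If $\p_tf+z\cdot\nabla f=g$ and $\dv z=0$, then
\[
\|f(t)\|_{B^0}\le C\Big(\|f(0)\|_{B^0}+\int_0^t\|g\|_{B^0}\Big)\Big(1+\int_0^t\|\nabla z\|_{L^\infty}\Big);
\]
see \cite{Vis} and \cite[Theorem 3.18]{BCD}.

\item[(A5)] Consider two solutions on $[0,T]$ as in Theorem \ref{th:FV}, with $\rho_0-1$ and $z_0^\pm$ in $L^2$. The $L^2$ distance between the two triplets $(\rho,z^+,z^-)$ is at most $C'$ times its initial value. The constant $C'$ depends only on $T$, the density bounds and one of the two solutions; see \cite[Proposition 5.3 and its proof]{FV}.

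\item[(A6)] If $a_0,v_0\in H^\infty$, then $a$, $v$ and $\nabla\Pi^0$ are continuous on $[0,T^*[$ with values in $H^\infty$. Indeed, $H^m$ solutions exist for a time depending only on the density bounds and the norms of the data (\cite[Theorem 2.1]{FV} and \cite[Theorem 1.1]{Pag}). By Theorem \ref{th:FV}, all space derivatives of $\rho$ and $z^\pm$ are bounded on compact subintervals of $[0,T^*[$. On such an interval, the equation $-\dv(\rho^{-1}\nabla\Pi^0)=\dv(z^+\cdot\nabla z^-)$ bounds $\|\nabla\Pi^0\|_{H^m}$ by a multiple of $\|z^+\|_{H^m}$. The $H^m$ energy estimates for \eqref{eq:els} are then linear, so these norms stay finite.
\end{enumerate}

{\small
\begin{thebibliography}{99}
\bibitem{ABC} L. Alp\"oge, T. Buckmaster, M. P. Coiculescu: \emph{Finite-time singularity formation for the three-dimensional Euler equations}. arXiv:2611.26772.
\bibitem{Avron} J. E. Avron: \emph{Odd viscosity}. J. Stat. Phys. 92 (1998).
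\bibitem{BLMN} H. Bae, M. Lopes Filho, A. Mazzucato, H. Nussenzveig Lopes: \emph{Long-time existence for the 2D ideal Boussinesq and the 2D density-dependent Euler equations}. arXiv:2507.18244.
\bibitem{BC} H. Bahouri, J.-Y. Chemin: \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}. Arch. Ration. Mech. Anal. 127 (1994).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BL} J. Bourgain, D. Li: \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}. Invent. Math. 201 (2015).
\bibitem{CZ} X. Chen, Z. Zhang: \emph{Double exponential growth for the Euler equation on the whole plane}. arXiv:2611.11705.
\bibitem{CJ} K. Choi, I.-J. Jeong: \emph{Infinite growth in vorticity gradient of compactly supported planar vorticity near Lamb dipole}. Nonlinear Anal. Real World Appl. 65 (2022).
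\bibitem{CF} D. Cobb, F. Fanelli: \emph{Els\"asser formulation of the ideal MHD and improved lifespan in two space dimensions}. J. Math. Pures Appl. 169 (2023).
\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente, L. Mart\'inez-Zoroa: \emph{Vorticity blow-up for the 2D incompressible non-homogeneous Euler equations with uniform $C^{1,\sqrt{4/3}-1-\eps}$ force}. arXiv:2605.29866.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, F. Zheng: \emph{Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}. Ann. PDE 11 (2025).
\bibitem{CC} A. D. D. Craik, W. O. Criminale: \emph{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier-Stokes equations}. Proc. R. Soc. Lond. A 406 (1986).
\bibitem{DF} R. Danchin, F. Fanelli: \emph{The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}. J. Math. Pures Appl. 96 (2011).
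\bibitem{Elg} T. M. Elgindi: \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}. Ann. of Math. 194 (2021).
\bibitem{FGS} F. Fanelli, R. Granero-Belinch\'on, S. Scrobogna: \emph{Well-posedness theory for non-homogeneous incompressible fluids with odd viscosity}. arXiv:2211.15768.
\bibitem{FV} F. Fanelli, A. F. Vasseur: \emph{Effective velocity and $L^\infty$-based well-posedness for incompressible fluids with odd viscosity}. arXiv:2401.17085.
\bibitem{Lamb} H. Lamb: \emph{Hydrodynamics}, 6th edition. Cambridge University Press, 1932.
\bibitem{LXY} Z. Li, X. Xiao, L. Yang: \emph{A double-logarithmic lifespan bound for axisymmetric Euler equations with a small initial swirl}. arXiv:2610.25888.
\bibitem{Pag} M. Pageard: \emph{Well-posedness for 2D non-homogeneous incompressible fluids with general density-dependent odd viscosity}. arXiv:2511.02948.
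\bibitem{Pan} A. Pan: \emph{Remarks on lifespan and continuation criteria of two dimensional incompressible fluid models}. arXiv:2604.15721.
\bibitem{Tao} T. Tao: \emph{Global regularity of wave maps II. Small energy in two dimensions}. Comm. Math. Phys. 224 (2001).
\bibitem{Vis} M. Vishik: \emph{Hydrodynamics in Besov spaces}. Arch. Ration. Mech. Anal. 145 (1998).
\bibitem{Zh} F. Zheng: \emph{Finite-time blowup of the Euler equation without forcing}. arXiv:2610.02509.
\end{thebibliography}}

\end{document}
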